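\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\def\ud{{\rm d}}
\allowdisplaybreaks

\begin{document}

\title{Local well-posedness of the Camassa-Holm type equations below the critical index, and a complete classification for the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye, Yin and Guo proved that the Camassa-Holm type equations are locally well-posed in the critical spaces $B^{1+1/p}_{p,1}(\mathbb{R})$, $p<\infty$. We show that for Lipschitz data the index $1+\frac1p$ plays no role. The Camassa-Holm equation, the Novikov equation and the two-component Camassa-Holm system are locally well-posed in $B^s_{p,q}\cap W^{1,\infty}$ for all $s>1$, $1\le p\le\infty$, $1\le q<\infty$, and in the corresponding Triebel-Lizorkin spaces with $p<\infty$. For the Camassa-Holm equation we also determine, for every $s>0$, exactly which Lipschitz data keep their regularity; all the others lose it at once. As a result we decide the well-posedness of this equation in $X$ and in $X\cap W^{1,\infty}$ for every $X=B^s_{p,q}$ or $F^s_{p,q}$ with $s\in\mathbb{R}$ and $1\le p,q\le\infty$. In particular, $H^1$ is the only such space below the critical index in which norm inflation does not occur. The main tool is a pointwise estimate along the flow for a frequency envelope localized in space.
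\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem on the real line for three equations of Camassa-Holm type. Throughout, $G=(1-\partial_{xx})^{-1}$ is the convolution with $\frac12e^{-|x|}$.

We begin with the Camassa-Holm (CH) equation \cite{ch},
\begin{equation}\label{ch}
u_t+uu_x=-Q(u),\qquad Q(u)=\partial_xP(u),\qquad P(u)=G\Big(u^2+\frac12u_x^2\Big).
\end{equation}
It is integrable, conserves the $H^1$ norm, has the peakons $ce^{-|x-ct|}$ as solutions and exhibits wave breaking \cite{ce}. If $u$ is a solution, so is $\Lambda u(\Lambda t,x)$ for every real $\Lambda$.

Its cubic counterpart is the Novikov equation \cite{n},
\begin{equation}\label{nov}
u_t+u^2u_x=-\partial_xG\Big(u^3+\frac32uu_x^2\Big)-\frac12G(u_x^3).
\end{equation}

Adding a density gives the two-component Camassa-Holm system \cite{ci},
\begin{equation}\label{2ch}
u_t+uu_x=-\partial_xG\Big(u^2+\frac12u_x^2+\frac12\rho^2\Big),\qquad \rho_t+u\rho_x=-u_x\rho.
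\end{equation}

Local well-posedness of \eqref{ch} in $B^s_{p,q}$, for $s>\max\{\frac32,1+\frac1p\}$ and $q<\infty$, and in $B^{1+1/p}_{p,1}$, for $p\le2$, goes back to \cite{lio,d1,d2,liy}. Ye, Yin and Guo \cite{yyg} reached $B^{1+1/p}_{p,1}$ for all $p<\infty$ and all three equations. They also treated $B^{1+1/p}_{p,q}\cap W^{1,\infty}$ with $p,q<\infty$. The other critical Besov spaces show norm inflation, by Guo, Liu, Molinet and Yin \cite{glmy} for $q>1$ and by Guo, Ye and Yin \cite{gyy} for $B^1_{\infty,1}$. Recently Zhang and Yan \cite{zy} proved well-posedness in $F^2_{1,q}$, $q<\infty$, and norm inflation in $F^{1+1/p}_{p,q}$, $1<p<\infty$. Shan and Yang \cite{sy} did the same on the torus. Both papers leave aside $F^2_{1,\infty}$ and $F^1_{\infty,q}$, $q<\infty$. Li, Yu and Zhu \cite{lyz} showed that continuity in time fails in $B^s_{p,\infty}$ for large $s$.

Less is known for $s<1+\frac1p$. Byers \cite{b} proved ill-posedness in $H^s$, $s<\frac32$. For Lipschitz data, Li and Olver \cite{lio} constructed weak solutions in $H^s$, $1<s\le\frac32$. Well-posedness in $H^1\cap W^{1,\infty}$ is due to De Lellis, Kappeler and Topalov \cite{dkt} on the torus and to Linares, Ponce and Sideris \cite{lps} on the line; the latter paper also studies the transport of local regularity. On the other hand, Li, Yu, Guo and Zhu \cite{lygz} found norm inflation in $B^1_{p,1}\cap W^{1,\infty}$ for $p>2$. Our purpose is to settle all the remaining indices.

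From now on $X=X^s_{p,q}$ is either $B^s_{p,q}(\mathbb{R})$ or $F^s_{p,q}(\mathbb{R})$, with $s\in\mathbb{R}$ and $1\le p,q\le\infty$, and $X^-=X^{s-1}_{p,q}$. We call $X$ \emph{regular} if $q<\infty$ and $X$ is not one of the spaces $F^s_{\infty,q}$.

The difficulty below the critical index is that $X^-$ is not an algebra, so the nonlinear terms of two solutions cannot be compared in the usual way. For $s\le1$ even the estimate of a single solution breaks down. We avoid estimates in $X$ altogether. To a bounded function $f$ we attach functions $c_j[f](x)$ which measure its frequencies above $2^j$ near the point $x$, and we bound them pointwise along the flow. They are always finite, they control every norm $X^s_{p,q}$ with $s>0$, and they turn continuous dependence into dominated convergence. To reach $s\le1$ for the CH equation we treat $Q(u)$ as a second unknown.

As in \cite{yyg}, it is convenient to start from an abstract problem. Let $A,N_1,N_2,N_3$ be real polynomials with $N_i(0)=0$, and consider
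\begin{equation}\label{abstract}
\left\{\begin{array}{l}
u_t+A(u)u_x=\partial_xGN_1(w)+GN_2(w),\\
\varrho_t+A(u)\varrho_x=N_3(w),\qquad\qquad w=(u,u_x,\varrho),\\
(u,\varrho)|_{t=0}=(u_0,\varrho_0).
\end{array}\right.
\end{equation}
A \emph{Lipschitz solution} on $[0,T]$ is a distributional solution for which $w$ is bounded on $[0,T]\times\mathbb{R}$ and weak-$*$ continuous in time. Here $af_x$ means $(af)_x-a_xf$ when $a$ is Lipschitz and $f$ is bounded.

\begin{theo}\label{thabs}
\begin{itemize}
\item[\rm(1)] Existence and uniqueness: For every $K_0$ there are $T,K>0$ such that, if $\|w_0\|_{L^\infty}\le K_0$, then \eqref{abstract} has a Lipschitz solution on $[0,T]$ with $|w|\le K$. Lipschitz solutions are unique.
\item[\rm(2)] Regularity: Let $s>1$. Any Lipschitz solution on any interval $[0,T]$ with $|w|\le K$ satisfies
$$\|u(t)\|_X+\|\varrho(t)\|_{X^-}\le C(X,K,T)\big(\|u_0\|_X+\|\varrho_0\|_{X^-}\big).$$
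\item[\rm(3)] Continuous dependence: Let $s>1$ and let $X$ be regular. The solutions in {\rm(2)} with data in $X\times X^-$ satisfy
$$u\in\mathcal{C}([0,T];X)\cap\mathcal{C}^1([0,T];X^-),\qquad \varrho\in\mathcal{C}([0,T];X^-),$$
and they depend continuously in these spaces on $(u_0,\varrho_0)\in X\times X^-$.
\end{itemize}
\end{theo}

We say that an equation is \emph{locally well-posed in $X\cap W^{1,\infty}$} if for every $K_0$ there is $T>0$ such that the Lipschitz solutions define a continuous map
$$\big\{u_0\in X:\ \|u_0\|_{W^{1,\infty}}\le K_0\big\}\longrightarrow\mathcal{C}([0,T];X),$$
where the set of data carries the norm of $X$. This is the notion used in \cite{lps}; the peakons show that the flow is not continuous in the norm of $W^{1,\infty}$. When $X\hookrightarrow W^{1,\infty}$ it is well-posedness in $X$ in the sense of Hadamard, with uniqueness in $L^\infty(0,T;X)$.

Our first main result follows from Theorem \ref{thabs}.

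\begin{theo}\label{thwell}
Let $s>1$ and let $X$ be regular. Then the CH equation and the Novikov equation are locally well-posed in $X\cap W^{1,\infty}$. The system \eqref{2ch} is locally well-posed, in the same sense, for $(u_0,\rho_0-1)\in(X\cap W^{1,\infty})\times(X^-\cap L^\infty)$.
\end{theo}

For the CH equation we can describe the behaviour of each single datum, for every $s>0$.

\begin{theo}\label{thcrit}
Let $s>0$ and let $u$ be a Lipschitz solution of \eqref{ch} on $[0,T]$ with $\|u(t)\|_{W^{1,\infty}}\le K$. There are $C,t_*>0$, depending only on $X,K,T$, such that
\begin{align}
\|u(t)\|_X+\|Q(u(t))\|_X&\le C\big(\|u_0\|_X+\|Q(u_0)\|_X\big),&&0\le t\le T,\label{upper}\\
t\,\|Q(u_0)\|_X&\le C\big(\|u_0\|_X+\|u(t)\|_X\big),&&0<t\le\min\{t_*,T\},\label{lower}
\end{align}
where the norms may be infinite. In particular, let $u_0\in X$. If $Q(u_0)\in X$, then $u$ stays bounded in $X$. If $Q(u_0)\notin X$, then $u(t)\in X$ for only finitely many $t\in[0,T]$, and for no $t\in(0,t_*]$.
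\end{theo}

The next two theorems give the classification, with and without a Lipschitz bound.

\begin{theo}\label{thlip}
The CH equation is locally well-posed in $E=X\cap W^{1,\infty}$ if and only if
$$s>1\ \text{ and $X$ is regular},\qquad\text{or}\qquad X=W^{1,p}\ \text{ with }1<p<\infty.$$
In the other cases the following happens.
\begin{itemize}
\item[\rm(a)] Let $s>1$ and $X$ be not regular, or let $X=F^1_{\infty,q}$ with $2\le q\le\infty$. There are arbitrarily small $u_0\in E$ for which $u(t)$ does not tend to $u_0$ in $X$ as $t\to0$.
\item[\rm(b)] Let $s=1$ and $X$ be none of the spaces $W^{1,p}$ $(1<p<\infty)$, $F^1_{\infty,q}$ $(2\le q\le\infty)$; or let $0<s<1$ and $p<\infty$. For all $u_0$ outside a meagre subset of $E$, we have $u(t)\notin X$ for every small $t>0$. Moreover, there are Schwartz data $u^n_0\to0$ in $E$ with $\|u^n(t)\|_X\to\infty$ for every small $t>0$.
\item[\rm(c)] Let $s<1$. There are Schwartz data, bounded in $W^{1,\infty}$ and tending to $0$ in $X$, whose solutions do not tend to $0$ in $\mathcal{S}'$ at any small time $t>0$.
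\end{itemize}
\end{theo}

By \emph{norm inflation} in $X$ we mean that for every $\varepsilon>0$ there are $t\in(0,\varepsilon)$ and a solution $u\in\mathcal{C}([0,t];H^\infty)$ with $\|u(0)\|_X<\varepsilon$ and $\|u(t)\|_X>1/\varepsilon$. When we speak of well-posedness in $X$ alone, the solution map is required to agree with the Lipschitz solution as long as the latter exists.

\begin{theo}\label{thall}
The CH equation is locally well-posed in $X$ in the sense of Hadamard if and only if $X$ is regular and
\begin{equation}\label{alg}
s>1+\tfrac1p,\qquad\text{or}\qquad X=B^{1+1/p}_{p,1}\ \text{with }p<\infty,\qquad\text{or}\qquad X=F^2_{1,q}.
\end{equation}
Norm inflation occurs in $X$ if and only if \eqref{alg} fails and $X\ne H^1$.
\end{theo}

\begin{rema}
Theorem \ref{thwell} contains the well-posedness results of \cite{yyg,zy} for these equations and lowers the index:
$$\underset{\text{\cite{yyg}}}{B^{1+1/p}_{p,q}\cap W^{1,\infty}}\quad\Longrightarrow\quad\underset{\text{Theorem \ref{thwell}}}{B^s_{p,q}\cap W^{1,\infty}\ \text{ for all }s>1}.$$
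For $s<1+\frac1p$ these spaces contain the peakons. By Theorem \ref{thlip} the range is optimal for the CH equation: in the Besov scale the only further well-posed case is the isolated point $B^1_{2,2}=H^1$. Part {\rm(b)} strengthens the norm inflation of \cite{gyy,lygz} to nonexistence for generic data. In Theorem \ref{thall}, the cases not covered by the works quoted above are mainly the spaces other than $H^s$ below the critical index, and the Triebel-Lizorkin spaces with $p=\infty$ or $q=\infty$. On the critical line we rely on \cite{glmy}. We make no claim of optimality for \eqref{nov} and \eqref{2ch}.
\end{rema}

\begin{rema}
The functions $c_j[f]$ are a localized form of Tao's frequency envelopes \cite{tao}. The observation that the nonlocal term of \eqref{ch} satisfies a good transport equation is taken from \cite{gyy}, see also \cite{lygz}. For $X=B^1_{\infty,1}$ the condition $Q(u_0)\in X$ reads $u_{0x}^2\in B^0_{\infty,1}$, and its sufficiency is stated in the arXiv version of \cite{gyy}. Part {\rm(1)} of Theorem \ref{thabs} is the Lagrangian argument of \cite{dkt,lps,yyg}, carried out without decay at infinity.
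\end{rema}

The paper is arranged as follows. Section 2 recalls the function spaces and develops the calculus of the envelopes. Section 3 proves Theorem \ref{thabs}. Section 4 applies these tools to prove Theorems \ref{thwell}--\ref{thall}.

\section{Preliminaries}

Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. Put $S_{-1}=0$ and, for $j\ge0$,
$$S_j=\chi(2^{-j}D),\qquad\Delta_j=S_j-S_{j-1},\qquad H_j={\rm Id}-S_{j-1}.$$
Thus $H_0={\rm Id}$ and $\Delta_j=H_j-H_{j+1}=S_jH_j$. For a sequence of functions $\mathbf h=(h_j)_{j\ge0}$ let
\begin{gather*}
[\mathbf h]_{B^s_{p,q}}=\big\|(2^{js}\|h_j\|_{L^p})_j\big\|_{l^q},\qquad
[\mathbf h]_{F^s_{p,q}}=\big\|\|(2^{js}h_j)_j\|_{l^q}\big\|_{L^p}\quad(p<\infty),\\
[\mathbf h]_{F^s_{\infty,q}}=\sup_I\Big(\frac1{|I|}\int_I\sum_{j\ge0,\ 2^{-j}\le|I|}2^{jsq}|h_j|^q\,\ud x\Big)^{1/q}\quad(q<\infty),
\end{gather*}
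where $I$ runs over the bounded intervals. The norm of $X$ is $\|f\|_X=[(\Delta_jf)_j]_X$, and $F^s_{\infty,\infty}=B^s_{\infty,\infty}$. The quantity $[\mathbf h]_X$ is monotone in $|h_j|$. It changes by a bounded factor when all the $h_j$ are composed with one bi-Lipschitz map of $\mathbb{R}$.

\begin{prop}[\cite{t1,t4,fr}]\label{basic}
{\rm(1)} $\mathcal{S}\hookrightarrow B^s_{p,1}\hookrightarrow X^s_{p,q}\hookrightarrow B^s_{p,\infty}\hookrightarrow B^{s-1/p}_{\infty,\infty}$, and $X\hookrightarrow L^p$ if $s>0$. Under \eqref{alg}, $X\hookrightarrow W^{1,\infty}$.\\
{\rm(2)} Fatou property: if $f_n\to f$ in $\mathcal{S}'$, then $\|f\|_X\le\liminf\|f_n\|_X$.\\
{\rm(3)} An $S^m$-multiplier maps $X^s_{p,q}$ to $X^{s-m}_{p,q}$. In particular, $\|f\|_X\approx\|f\|_{X^-}+\|f_x\|_{X^-}$.\\
{\rm(4)} $F^1_{p,2}=W^{1,p}$ for $1<p<\infty$, $F^1_{1,2}\hookrightarrow W^{1,1}$, and $W^{1,\infty}\hookrightarrow F^1_{\infty,q}$ for $q\ge2$.\\
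{\rm(5)} $B^2_{1,q}\hookrightarrow B^{1+1/p}_{p,q}$; $\ B^2_{1,p}\hookrightarrow F^{1+1/p}_{p,q}$ for $1<p<\infty$; $\ B^{s+1}_{1,\infty}\hookrightarrow F^s_{\infty,q}$.
\end{prop}

We now define the envelopes. Let $\eta_k(x)=2^k(1+2^k|x|)^{-4}$. The kernels of $S_k$ and $S_{k-1}$ are $O(\eta_k)$, and
$$\eta_k*\eta_l\lesssim\eta_k,\qquad\eta_l\le2^{l-k}\eta_k\qquad(k\le l).$$
Fix $M>1$; all constants may depend on it. For a sequence $\mathbf h$ and for $f\in L^\infty$ set
$$\langle\mathbf h\rangle_j=\sum_{k=0}^j2^{-M(j-k)}\eta_k*|h_k|,\qquad m_k[f]=\eta_k*|H_kf|,\qquad c_j[f]=\sum_{k=0}^j2^{-M(j-k)}m_k[f].$$
For fixed $j$ and $x$, the map $f\mapsto c_j[f](x)$ is a seminorm, bounded by $C\|f\|_{L^\infty}$.

\begin{lemm}\label{norm}
Let $0<s<M-1$ and $f\in L^\infty$. Then $|\Delta_jf|\lesssim c_j[f]$ and $[(c_j[f])_j]_X\approx\|f\|_X$.
\end{lemm}
\begin{proof}
The first claim follows from $\Delta_j=S_jH_j$ and gives one half of the second. Since $|H_kf|\le\sum_{\nu\ge0}|\Delta_{k+\nu}f|$ almost everywhere,
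$$c_j[f]\le\sum_{\mu,\nu\ge0}2^{-M\mu}h^{\mu,\nu}_j,\qquad h^{\mu,\nu}_j=1_{j\ge\mu}\,\eta_{j-\mu}*|\Delta_{j-\mu+\nu}f|.$$
Fix $0<\delta<\min\{s,1\}$. It suffices to prove
\begin{equation}\label{munu}
[\mathbf h^{\mu,\nu}]_X\lesssim2^{\mu(s+1)-\nu(s-\delta)}\|f\|_X.
\end{equation}
For Besov spaces this is Young's inequality.

Let $X=F^s_{p,q}$ with $p<\infty$. Put $r=1/(1+\delta)$ and $\mathcal M_rg=(\mathcal M|g|^r)^{1/r}$, where $\mathcal M$ is the Hardy-Littlewood maximal operator. For $g=\Delta_{k+\nu}f$, Peetre's inequality \cite[Chapter 1]{t1} states that $|g(z)|\lesssim(1+2^{k+\nu}|x-z|)^{1/r}\mathcal M_rg(x)$. Following Marschall \cite{ma}, we apply it to the factor $|g|^{1-r}$ of $|g|$ and get
$$\eta_k*|g|(x)\lesssim2^{\nu\delta}\big(\mathcal M_rg(x)\big)^{1-r}\int\frac{2^k|g(z)|^r}{(1+2^k|x-z|)^3}\,\ud z\lesssim2^{\nu\delta}\mathcal M_rg(x).$$
As $r<1$, the Fefferman-Stein theorem \cite{fs} shows that $\mathcal M_r$ is bounded on $L^p(l^q)$. This gives \eqref{munu}.

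Let $X=F^s_{\infty,q}$ with $q<\infty$. Write $h_j^{\mu,\nu}(x)=\int\eta_0(z)|\Delta_{j-\mu+\nu}f(x-2^{\mu-j}z)|\,\ud z$. If $x\in I$ and $2^{-j}\le|I|$, then $x-2^{\mu-j}z$ lies in the concentric interval $I'$ of length $2^\mu(1+2|z|)|I|$, and $2^{-(j-\mu+\nu)}\le|I'|$. By Minkowski's inequality,
$$[\mathbf h^{\mu,\nu}]_X\le2^{(\mu-\nu)s}\|f\|_X\int\eta_0(z)\big(2^\mu(1+2|z|)\big)^{1/q}\,\ud z,$$
which implies \eqref{munu}.
\end{proof}

The following pointwise inequalities replace the Moser-type estimates.

\begin{lemm}\label{product}
Let $f,g$ be bounded, and Lipschitz whenever their derivatives appear. Then
\begin{align}
&c_j[Gf]+c_j[\partial_xGf]\lesssim c_j[f],\label{p0}\\
&c_j[fg]\lesssim\|g\|_{L^\infty}c_j[f]+\|f\|_{L^\infty}c_j[g],\label{p1}\\
&c_j[fg]\lesssim\|g\|_{L^\infty}c_j[f]+\|f\|_{L^\infty}c_j[g_x],\label{p2}\\
&c_j[G(f_xg)]\lesssim\|g\|_{W^{1,\infty}}c_j[f]+\|f_x\|_{L^\infty}c_j[g].\label{p3}
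\end{align}
\end{lemm}
\begin{proof}
Let $k'=\max\{k-3,0\}$ and $k''=(k')'$. We have $\sum_{k\le j}2^{-M(j-k)}(m_{k'}[f]+m_{k''}[f])\lesssim c_j[f]$. So it is enough to bound $m_k$ of each left side in terms of $m_{k'}$ and $m_{k''}$.

For fixed $k$ write $f^\sharp=H_{k'}f$ and $f^\flat=f-f^\sharp$. Then $\eta_k*|f^\sharp|\lesssim m_{k'}[f]$ and $\|f^\flat\|_{L^\infty}\lesssim\|f\|_{L^\infty}$. If $k\le3$, then $f^\flat=0$. If $k\ge4$, then $f^\flat=S_{k-4}f$. In both cases $H_k$ annihilates $f^\flat$, $f^\flat g^\flat$ and $f^\flat_xg^\flat$.

For $\sigma(D)=G$ or $\partial_xG$, the kernel of $\Delta_l\sigma(D)$ is $O(2^{-l}\eta_l)$. The same holds for $\sigma(D)=\partial_x^{-1}$ when $l\ge1$. Summing over $l\ge k$, and using $|H_kh|\le|h|+C\eta_k*|h|$, we obtain
\begin{equation}\label{mk}
m_k[h]+m_k[Gh]+m_k[\partial_xGh]\lesssim\eta_k*|h|,
\end{equation}
and, because $m_k[h]=m_k[h^\sharp]$,
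\begin{equation}\label{mkx}
m_k[h]\lesssim2^{-k}m_{k'}[h_x]\qquad(k\ge1).
\end{equation}
Taking $h=f^\sharp$ in \eqref{mk} gives \eqref{p0}. The identity $H_k(fg)=H_k(f^\sharp g+f^\flat g^\sharp)$ and \eqref{mk} give \eqref{p1}. The term $f^\flat g^\sharp$ occurs only when $k'\ge1$, so \eqref{mkx} gives \eqref{p2}. Finally, \eqref{p3} follows from \eqref{mk} and
\[H_kG(f_xg)=H_kG(f_xg^\sharp-f^\sharp g^\flat_x)+H_k\partial_xG(f^\sharp g^\flat).\qedhere\]
\end{proof}

We turn to the transport equation. Let $\|a\|_{L^\infty(0,T;W^{1,\infty})}\le K$, and let $y$ be the flow of $a$, that is, $y_t=a(t,y)$ and $y(0,\xi)=\xi$. Then $e^{-KT}\le y_\xi\le e^{KT}$ and $|y-\xi|\le KT$. Let $f,g$ be bounded on $[0,T]\times\mathbb{R}$, with $f$ weak-$*$ continuous in time. The bi-Lipschitz change of variables $(t,\xi)\mapsto(t,y)$ gives the usual equivalence
\begin{equation}\label{char}
f_t+af_x=g\qquad\Longleftrightarrow\qquad f(t)\circ y(t)=f(0)+\int_0^tg(\tau)\circ y(\tau)\,\ud\tau.
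\end{equation}
We use bold letters for the sequences $\mathbf f(t)=\big((H_kf(t))\circ y(t)\big)_{k\ge0}$.

\begin{lemm}\label{transport}
Assume \eqref{char}. With constants depending on $K$ and $T$, we have $\langle\mathbf f(t)\rangle_j\approx c_j[f(t)]\circ y(t)$ and
\begin{equation}\label{tr}
\Big\langle\mathbf f(t)-\mathbf f(0)-\int_0^t\mathbf g(\tau)\,\ud\tau\Big\rangle_j\lesssim\int_0^t\big(c_j[f]+\|f\|_{L^\infty}c_j[a_x]\big)\circ y\,\ud\tau.
\end{equation}
If $f$ is Lipschitz in $x$, then $\|f\|_{L^\infty}c_j[a_x]$ may be replaced by $\|f_x\|_{L^\infty}c_j[a]$.
\end{lemm}
\begin{proof}
Since $\eta_k(y(\xi)-y(\zeta))\approx\eta_k(\xi-\zeta)$, a change of variables gives $(\eta_k*|h|)\circ y\approx\eta_k*|h\circ y|$ for every $h$. This proves the first claim. Next,
\begin{equation}\label{Hk}
(H_kf)_t+a(H_kf)_x=H_kg+R_k,\qquad R_k=aH_kf_x-H_k(af_x).
\end{equation}
In the notation of the previous proof,
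$$R_k=\big(S_{k-1}(af^\sharp_x)-aS_{k-1}f^\sharp_x\big)-H_k(a^\sharp f^\flat_x).$$
If $\varphi$ is the kernel of $S_{k-1}$, the term in parentheses equals
$$\int\big[\varphi'(x-z)\big(a(z)-a(x)\big)-\varphi(x-z)a_x(z)\big]f^\sharp(z)\,\ud z.$$
Therefore
\begin{equation}\label{Rk}
|R_k|\lesssim K\,\eta_k*|f^\sharp|+\|f^\flat_x\|_{L^\infty}\big(|a^\sharp|+\eta_k*|a^\sharp|\big),
\end{equation}
and $\eta_k*|R_k|\lesssim m_{k'}[f]+\|f_x^\flat\|_{L^\infty}m_{k'}[a]$. The last term is at most $C\|f_x\|_{L^\infty}m_{k'}[a]$. It vanishes for $k\le3$, and for $k\ge4$ it is also at most $C\|f\|_{L^\infty}m_{k''}[a_x]$, by Bernstein's inequality and \eqref{mkx}. Now apply \eqref{char} to \eqref{Hk}, take absolute values, convolve with $\eta_k$ and sum over $k$.
\end{proof}

The last lemma converts pointwise bounds into continuity.

\begin{lemm}\label{continuous}
Let $X$ be regular. For $n\in\mathbb{N}\cup\{\infty\}$, let $y^n$ be flows as above with the same $K$, and suppose that $|\Delta_jf^n(t)|\circ y^n(t)\le e^n_j$ for $t\in[0,T]$. Assume that $[\mathbf e^\infty]_X<\infty$, that $[\mathbf e^n-\mathbf e^\infty]_X\to0$, and that $\Delta_jf^n\to\Delta_jf^\infty$ in $\mathcal{C}([0,T];L^\infty)$ for each $j$. Then $f^\infty\in\mathcal{C}([0,T];X)$ and $\sup_t\|f^n(t)-f^\infty(t)\|_X\to0$.
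\end{lemm}
\begin{proof}
Let $\Pi_L$ be the multiplication of a sequence by the indicator of $\{j\le L,\ |x|\le L\}$ if $p<\infty$, and of $\{j\le L\}$ if $p=\infty$. Uniformly in $t$ and $n$,
$$\big[(1-\Pi_L)(\Delta_jf^n(t))_j\big]_X\lesssim[(1-\Pi_{L-KT})\mathbf e^\infty]_X+[\mathbf e^n-\mathbf e^\infty]_X.$$
Since $X$ is regular, the first term on the right tends to $0$ as $L\to\infty$, by dominated convergence. On the other hand, $[\Pi_L\mathbf h]_X\le C_L\max_{j\le L}\|h_j\|_{L^\infty}$. Both assertions follow.
\end{proof}

\section{The proof of the abstract theorem}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{thabs}:}]
We write $\|h\|_{L^r_{\rm ul}}=\sup_x\|h\|_{L^r(x,x+1)}$.

\textbf{Step 1. Existence.}

Let $Z=(y-\xi,U,V)\in W^{1,\infty}\times W^{1,\infty}\times L^\infty$ with $\inf y_\xi>0$. Put $W=(U,U_\xi/y_\xi,V)$ and
\begin{align*}
I_i(\xi)&=\frac12\int e^{-|y(\xi)-y(\zeta)|}N_i(W(\zeta))\,y_\xi(\zeta)\,\ud\zeta,\\
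J_i(\xi)&=-\frac12\int{\rm sign}(\xi-\zeta)e^{-|y(\xi)-y(\zeta)|}N_i(W(\zeta))\,y_\xi(\zeta)\,\ud\zeta.
\end{align*}
If $U=u\circ y$ and $V=\varrho\circ y$, then $W=w\circ y$, $I_i=(GN_i(w))\circ y$ and $J_i=(\partial_xGN_i(w))\circ y$. Hence
\begin{equation}\label{IJ}
\partial_\xi I_i=y_\xi J_i,\qquad\partial_\xi J_i=y_\xi\big(I_i-N_i(W)\big).
\end{equation}
By \eqref{char}, Lipschitz solutions of \eqref{abstract} correspond, through the flow of $A(u)$, to solutions of
\begin{equation}\label{ode}
y_t=A(U),\qquad U_t=J_1+I_2,\qquad V_t=N_3(W),\qquad Z(0)=(0,u_0,\varrho_0).
\end{equation}
For $r=1$ and $r=\infty$ define
$$d_r(Z,\bar Z)=\|(y-\bar y,U-\bar U)\|_{L^\infty}+\|(y_\xi-\bar y_\xi,U_\xi-\bar U_\xi,V-\bar V)\|_{L^r_{\rm ul}}.$$
Consider a bounded set of states $Z$ on which $y_\xi\ge c>0$. There
$$\big|e^{-|y(\xi)-y(\zeta)|}-e^{-|\bar y(\xi)-\bar y(\zeta)|}\big|\le2\|y-\bar y\|_{L^\infty}e^{-c|\xi-\zeta|},$$
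so $\|I_i-\bar I_i\|_{L^\infty}+\|J_i-\bar J_i\|_{L^\infty}\lesssim d_1(Z,\bar Z)$. Together with \eqref{IJ}, this shows that the vector field in \eqref{ode} is bounded on such a set and is Lipschitz there both for $d_\infty$ and for $d_1$. Picard's theorem in the $d_\infty$-ball of radius $\frac12$ around $Z(0)$ gives a solution, with $T$ and $K$ depending only on $K_0$.

\textbf{Step 2. Uniqueness and weak stability.}

Take two Lipschitz solutions on $[0,T]$ bounded by $K$. Their states $Z,\bar Z$ stay in a set of the above type. Since $\|h\|_{L^\infty}\le\|h\|_{L^1_{\rm ul}}+\|h_x\|_{L^1_{\rm ul}}$, Gronwall's lemma gives
$$d_1\big(Z(t),\bar Z(\bar t)\big)\lesssim\|w_0-\bar w_0\|_{L^1_{\rm ul}}+|t-\bar t|.$$
This proves uniqueness. For a polynomial $N$ we have $\Delta_jN(w)(x)=\int\varphi_j(x-y(\xi))N(W)y_\xi\,\ud\xi$, where $\varphi_j\in\mathcal{S}$ is the kernel of $\Delta_j$. As $y-\xi$ is bounded, it follows that
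\begin{equation}\label{weak}
\big\|\Delta_jN(w(t))-\Delta_jN(\bar w(\bar t))\big\|_{L^\infty}\le C_{j,N}\big(\|w_0-\bar w_0\|_{L^1_{\rm ul}}+|t-\bar t|\big).
\end{equation}

\textbf{Step 3. Regularity.}

Take $M=s+2$. Differentiating the first equation of \eqref{abstract} gives
$$(u_x)_t+A(u)(u_x)_x=-A'(u)u_x^2-N_1(w)+GN_1(w)+\partial_xGN_2(w).$$
Thus $w_t+A(u)w_x=g$, where each component of $g$ is a sum of terms $N(w)$, $GN(w)$ and $\partial_xGN(w)$, with polynomials $N$ vanishing at $0$. By \eqref{p1}, $c_j[N(w)]\lesssim c_j[w]$ for every such $N$. With \eqref{p0} this yields $c_j[g]+c_j[A'(u)u_x]\lesssim c_j[w]$.

Fix $j$ and $\xi$. By Lemma \ref{transport}, the bounded function $\Gamma(t)=c_j[w(t)](y(t,\xi))$ satisfies $\Gamma(t)\lesssim\Gamma(0)+\int_0^t\Gamma\,\ud\tau$, with constants independent of $j$ and $\xi$. Hence
\begin{equation}\label{env}
c_j[w(t)]\circ y(t)\lesssim c_j[w_0].
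\end{equation}
Since $s-1>0$, Lemma \ref{norm} applies to $X^-$ and gives $\|w(t)\|_{X^-}\lesssim\|w_0\|_{X^-}$. By Proposition \ref{basic}(3), this is (2).

\textbf{Step 4. The continuous dependence.}

Let $w^n$, $n\in\mathbb{N}\cup\{\infty\}$, be solutions bounded by $K$, with $w_0^n\to w_0^\infty$ in $X^-$. Let $N$ be a polynomial with $N(0)=0$. By \eqref{env},
$$|\Delta_jN(w^n(t))|\circ y^n(t)\le e^n_j:=Cc_j[w^n_0].$$
We have $|e^n_j-e^\infty_j|\le Cc_j[w^n_0-w^\infty_0]$, so $[\mathbf e^n-\mathbf e^\infty]_{X^-}\to0$ by Lemma \ref{norm}. Since $X^-\hookrightarrow L^p\hookrightarrow L^1_{\rm ul}$, estimate \eqref{weak} supplies the last hypothesis of Lemma \ref{continuous}. We conclude that $N(w^\infty)\in\mathcal{C}([0,T];X^-)$ and that $N(w^n)\to N(w^\infty)$ in $X^-$, uniformly in $t$. Choosing for $N$ the three coordinates proves the claims on $u$ and $\varrho$. The claim on $u_t$ then follows from the equation.
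\end{proof}

\section{Applications}

\subsection{Well-posedness and the criterion for a single datum}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{thwell}:}]
We apply Theorem \ref{thabs}. For \eqref{ch} take $A=u$, $N_1=-u^2-\frac12u_x^2$, $N_2=N_3=0$ and $\varrho_0=0$. For \eqref{nov} take $A=u^2$, $N_1=-u^3-\frac32uu_x^2$, $N_2=-\frac12u_x^3$, $N_3=0$ and $\varrho_0=0$. For \eqref{2ch} take $\varrho=\rho-1$, $A=u$, $N_1=-u^2-\frac12u_x^2-\frac12\varrho^2-\varrho$, $N_2=0$ and $N_3=-u_x(1+\varrho)$.
\end{proof}

The rest of the paper deals with \eqref{ch}. We write $P=P(u)$ and $Q=Q(u)$.

\begin{lemm}\label{PQ}
Every Lipschitz solution of \eqref{ch} satisfies
\begin{align}
P_t+uP_x&=-\partial_xG\big(u_xQ+2uP-\tfrac23u^3\big),\label{Peq}\\
Q_t+uQ_x&=({\rm Id}-G)\big(2uP-\tfrac23u^3\big)-G(u_xQ).\label{Qeq}
\end{align}
\end{lemm}
\begin{proof}
Let $h=u^2+\frac12u_x^2=P-Q_x$. Along the flow, $u$ has time derivative $-Q$ and $u_x$ has time derivative $u^2-\frac12u_x^2-P$. By the chain rule and \eqref{char},
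$$h_t+(uh)_x=-2uQ-u_xP+2u^2u_x.$$
We insert $h_t=(1-\partial_{xx})P_t$ and $uh=uP-uQ_x$, and add the identity $(1-\partial_{xx})(uQ)=uQ-(u_xQ)_x-(uQ_x)_x$. The result is
$$(1-\partial_{xx})(P_t+uQ)=-\partial_x\big(u_xQ+2uP-\tfrac23u^3\big),$$
which is \eqref{Peq}. Differentiating it and using $-\partial_{xx}G={\rm Id}-G$ gives \eqref{Qeq}.
\end{proof}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{thcrit}:}]
Take $M=s+2$. The functions $u,P,Q$ are bounded in $W^{1,\infty}$ in terms of $K$, and they are weak-$*$ continuous in time by \eqref{weak}. By Lemma \ref{product}, the envelope of the right side of \eqref{Qeq} is at most $C(c_j[u]+c_j[Q])$. Here we use \eqref{p2} for $uP$ and \eqref{p3} for $G(u_xQ)$.

Fix $j,\xi$ and put $\alpha(t)=c_j[u(t)](y(t,\xi))$, $\beta(t)=c_j[Q(t)](y(t,\xi))$. Apply the second form of Lemma \ref{transport}, with $a=u$, to \eqref{ch} and to \eqref{Qeq}. At the point $\xi$ this gives
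\begin{equation}\label{two}
\Big\langle\mathbf u(t)-\mathbf u(0)+\int_0^t\mathbf Q\,\ud\tau\Big\rangle_j\lesssim\int_0^t\alpha\,\ud\tau,\qquad\big\langle\mathbf Q(t)-\mathbf Q(0)\big\rangle_j\lesssim\int_0^t(\alpha+\beta)\,\ud\tau.
\end{equation}
By Gronwall's lemma,
\begin{equation}\label{ab}
\alpha(t)+\beta(t)\lesssim\alpha(0)+\beta(0),
\end{equation}
and Lemma \ref{norm} gives \eqref{upper}.

Inserting \eqref{ab} into \eqref{two}, we find $\alpha(t)\lesssim\alpha(0)+t\beta(0)$ and $\langle\mathbf Q(t)-\mathbf Q(0)\rangle_j\lesssim t(\alpha(0)+\beta(0))$. The first inequality of \eqref{two} now yields
$$\big\langle\mathbf u(t)-\mathbf u(0)+t\mathbf Q(0)\big\rangle_j\lesssim\alpha(0)+t^2\beta(0),$$
and therefore
$$t\beta(0)\le C\big(\alpha(t)+\alpha(0)+t^2\beta(0)\big).$$
The number $\beta(0)$ is finite whether or not $Q(u_0)\in X$. So for $t\le t_*=1/(2C)$ we may absorb the last term and obtain $t\beta(0)\le2C(\alpha(t)+\alpha(0))$. Lemma \ref{norm} gives \eqref{lower}.

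Finally, suppose that $u(t_1),u(t_2)\in X$ with $0<t_2-t_1\le t_*$. Then $Q(u(t_1))\in X$, by \eqref{lower} started at time $t_1$. Applying \eqref{upper} to the solution $-u(t_1-t)$ gives $Q(u_0)\in X$. This proves the last assertion.
\end{proof}

\subsection{The classification for Lipschitz data}

Fix a real even $\phi\in\mathcal{S}$ with $\phi(0)=1$, whose Fourier transform is nonnegative and supported in $[-\frac18,\frac18]$. Then $|\phi|\le1$, and $\phi\ge\frac12$ on $[-2,2]$. Let $\lambda_k=\frac78\,2^k$. For $k\ge1$, call $h$ a \emph{$k$-block} if its spectrum lies within distance $2^{k-3}$ of $\{\pm\lambda_k\}$. In that case $\Delta_kh=h$ and $\Delta_jh=0$ for $j\ne k$. We put $\|f\|_E=\|f\|_X+\|f\|_{W^{1,\infty}}$.

\begin{prop}\label{unbounded}
Let $X$ be as in Theorem \ref{thlip}{\rm(b)}. There is no constant $C$ such that $\|Q(f)\|_X\le C\|f\|_E^2$ for all real $f\in\mathcal{S}$.
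\end{prop}
\begin{proof}
Assume the contrary. By polarization, the form $\mathcal B(f,g)=\partial_xG(fg+\frac12f_xg_x)$ satisfies
\begin{equation}\label{bil}
\|\mathcal B(f,g)\|_X\lesssim\|f\|_E\|g\|_E\qquad\text{for all complex }f,g\in\mathcal{S}.
\end{equation}

\textbf{Step 1. Consequences of \eqref{bil}.}

Let $s=1$ and let $g\in\mathcal{S}$ have compact spectrum. For large $k$, the functions $\lambda_k^{-1}ge^{i\lambda_kx}$ and $\lambda_k^{-1}\phi e^{-i\lambda_kx}$ are $k$-blocks, with norms in $E$ at most $C\|g\|_{L^1\cap L^\infty}$ and $C$. The value of $\mathcal B$ on this pair tends to $\frac12\partial_xG(\phi g)$ in $\mathcal{S}$. Hence
\begin{equation}\label{I}
\|\partial_xG(\phi g)\|_X\lesssim\|g\|_{L^1\cap L^\infty}\qquad(s=1).
\end{equation}

Next let $p<\infty$, $f\in\mathcal{S}$ and $f_L=\sum_{l=1}^nf(\cdot-lL)$. As $L\to\infty$, the translates of each $\Delta_jf$ become disjoint up to errors tending to $0$ in $L^p$, while large $j$ contribute uniformly little. So $\|f_L\|_X\to n^{1/p}\|f\|_X$, and also $\|f_L\|_{W^{1,\infty}}\to\|f\|_{W^{1,\infty}}$. The cross terms in $\mathcal B(f_L,\overline{f_L})$ tend to $0$ in $\mathcal{S}$ after translation, so $\|\mathcal B(f_L,\overline{f_L})\|_X\to n^{1/p}\|\mathcal B(f,\bar f)\|_X$. Choosing $n$ with $n^{1/p}\|f\|_X\approx\|f\|_E$, we deduce from \eqref{bil} that
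\begin{equation}\label{II}
\|\mathcal B(f,\bar f)\|_X\lesssim\|f\|_X\|f\|_E\qquad(p<\infty).
\end{equation}

Call a sequence $g_n\in\mathcal{S}$ \emph{admissible} if each $g_n$ has compact spectrum disjoint from $(-2,2)$ and, uniformly in $n$,
$$|g_n(x)|\lesssim(1+|x|)^{-2},\qquad\|g_n\|_{L^2}\gtrsim1.$$
We claim that for every admissible sequence
\begin{equation}\label{both}
\sup_n\|\phi g_n\|_{X^-}<\infty\quad\text{if }s=1,\qquad\qquad\|g_n\|_{X^-}\not\to0\quad\text{if }p<\infty.
\end{equation}
The first statement follows from \eqref{I} and Proposition \ref{basic}(3), since the spectrum of $\phi g_n$ avoids a fixed neighbourhood of $0$. Suppose that the second one fails. Then $f_n=\partial_x^{-1}g_n\in\mathcal{S}$ is bounded in $L^2\cap W^{1,\infty}$ and tends to $0$ in $X$. By \eqref{II}, $\partial_xG\big(|f_n|^2+\frac12|g_n|^2\big)\to0$. So any weak-$*$ limit point of $|f_n|^2+\frac12|g_n|^2$ in $L^\infty$ is constant. But such a limit is integrable, and it is nonzero by admissibility. This contradiction proves \eqref{both}.

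If $s<1$ and $p<\infty$, the sequence $g_n=\phi e^{i\lambda_nx}$ already violates \eqref{both}. From now on $s=1$.

\textbf{Step 2. Two admissible sequences.}

Given $n$, we take integers $k_1<\dots<k_n$ and set $g_n=\sum_{l=1}^nd_l$ with one of the two choices below. In both, if $k_1$ and the gaps $k_{l+1}-k_l$ are large enough, then $d_l$ and $\phi d_l$ are $k_l$-blocks. In particular $\|g_n\|^2_{L^2}=\sum_l\|d_l\|^2_{L^2}$.

The first choice is $d_l=\phi(nx-l)e^{i\lambda_{k_l}x}$. It is admissible, because $\sum_l|\phi(nx-l)|\lesssim(1+|x|)^{-2}$ and $\|g_n\|_{L^2}=\|\phi\|_{L^2}$. Moreover
$$\|g_n\|_{B^0_{p,q}}\approx\|\phi g_n\|_{B^0_{p,q}}\approx n^{1/q-1/p}.$$
If $X$ is a Besov space, \eqref{both} therefore forces $q=p$. As $B^1_{p,p}=F^1_{p,p}$, only the spaces $F^1_{p,q}$ remain.

The second choice uses the Riesz products
$$\pi_l=\prod_{\nu=1}^l\big(1+in^{-1/2}\cos\lambda_{k_\nu}x\big),\qquad\pi_0=1,\qquad d_l=\phi\cdot(\pi_l-\pi_{l-1}).$$
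Here $1\le|\pi_l|\le\sqrt e$, so $|d_l|\approx n^{-1/2}|\phi\cos\lambda_{k_l}x|$, and $g_n=\phi\cdot(\pi_n-1)$ is admissible. The inequalities of H\"older and Minkowski give $\|h\|_{X^-}\ge\|(\|\Delta_jh\|_{L^1(0,1)})_j\|_{l^q}$. Hence
$$\|g_n\|_{X^-}\lesssim n^{1/q-1/2}\lesssim\|\phi g_n\|_{X^-}.$$
By \eqref{both} we must have $q\ge2$, and $q=2$ if $p<\infty$. Of the spaces in Theorem \ref{thlip}(b), only $F^1_{1,2}$ is left.

\textbf{Step 3. The space $F^1_{1,2}$.}

The $k$-block $f_k=2^{-k}\phi(2^kx)e^{i\lambda_kx}$ has $\|f_k\|_X\approx2^{-k}$ and $\|f_k\|_E\approx1$. By \eqref{II}, $2^k\mathcal B(f_k,\overline{f_k})$ is bounded in $X$. The functions $2^k(|f_k|^2+\frac12|f_k'|^2)$ converge in $\mathcal{S}'$ to a positive multiple of the Dirac mass. By the Fatou property, ${\rm sign}(x)e^{-|x|}\in F^1_{1,2}\subset W^{1,1}$, which is false.
\end{proof}

The next lemma shows that energy which is invisible in the weak limit of the data still moves the solution.

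\begin{lemm}\label{defect}
Let $u^n\in\mathcal{C}([0,T];H^\infty)$ solve \eqref{ch}. Suppose that $u^n_0$ is bounded in $H^1$, that $u^n_0\to0$ uniformly, and that $(\partial_xu^n_0)^2$ converges in $\mathcal{S}'$ to a finite measure $\mu\ne0$. Then there is $\psi\in\mathcal{S}$ such that $\liminf_n\int u^n(t)\psi\,\ud x>0$ for every small $t>0$.
\end{lemm}
\begin{proof}
The function $G\mu$ is integrable and nonzero, hence not constant. Choose a real $\psi\in\mathcal{S}$ with $\int(G\mu)\psi'\,\ud x=2$. For a smooth solution, $\frac{\ud}{\ud t}\int u\psi\,\ud x=\int(\frac12u^2+P)\psi'\,\ud x$. By \eqref{ch} and \eqref{Peq},
$$\partial_t\big(\tfrac12u^2+P\big)=-u^2u_x-2uQ-\partial_xG\big(u_xQ+2uP-\tfrac23u^3\big).$$
The $L^2$ norm of the right side is at most $C\|u\|^3_{H^1}=C\|u_0\|_{H^1}^3$. Taylor's formula gives $\int u^n(t)\psi\,\ud x\ge t-Ct^2+o(1)$ as $n\to\infty$.
\end{proof}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{thlip}:}]
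Every space $X$ falls under the positive case or under one of (a), (b), (c).

\textbf{Step 1. Well-posedness.}

For $s>1$ this is Theorem \ref{thwell}. Let $X=W^{1,p}=F^1_{p,2}$ with $1<p<\infty$. Let $u^n_0\to u_0^\infty$ in $X$, with a uniform bound in $W^{1,\infty}$. Then $(u_0^n)^2+\frac12(\partial_xu^n_0)^2$ converges in $L^p$, so $Q(u^n_0)\to Q(u^\infty_0)$ in $X$. By \eqref{ab} and \eqref{weak}, Lemma \ref{continuous} applies with $f^n=u^n$ and $e^n_j=C\big(c_j[u^n_0]+c_j[Q(u^n_0)]\big)$.

\textbf{Step 2. Part (a).}

Let $s>1$ and let $X$ be not regular. Put $\sigma_k=1$ if $p<\infty$, and $\sigma_k=2^k$ if $p=\infty$. Define
$$u_0=\varepsilon\phi+\varepsilon\sum_{k\ge1}2^{-ks}\phi(\sigma_kx)\sin\lambda_kx.$$
The $k$-th term is a $k$-block. If $p<\infty$, then $q=\infty$ and $2^{ks}|\Delta_ku_0|\le\varepsilon|\phi|$. If $p=\infty$, then $u_0\in B^{s+1}_{1,\infty}\hookrightarrow X$. Since $s>1$, in both cases $\|u_0\|_E\lesssim\varepsilon$.

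On some interval $[0,T]$, the solution $u$ is bounded in $X\hookrightarrow B^s_{p,\infty}$ by Theorem \ref{thabs}, and so is $Q$, by Lemma \ref{norm} and \eqref{p1}. From \eqref{Hk} and \eqref{Rk},
$$(\Delta_ku)_t+u(\Delta_ku)_x=-\Delta_kQ+R_k-R_{k+1}=O(2^{-ks})\quad\text{in }L^p.$$
Let $\gamma(t)=\sup_{\tau\le t}\|u(\tau)-u_0\|_{B^s_{p,\infty}}$. Since $\|u(t)-u_0\|_{L^\infty}\lesssim t$,
$$\big\|u(t)(\Delta_ku(t))_x-u_0(\Delta_ku_0)_x\big\|_{L^p}\lesssim2^{k(1-s)}\big(t+\gamma(t)\big).$$
Integrating the equation for $\Delta_ku$ over $[0,2^{-k}]$ and multiplying by $2^{ks}$, we get
$$2^{k(s-1)}\|u_0(\Delta_ku_0)_x\|_{L^p}\lesssim\gamma(2^{-k})+2^{-k}.$$
If $p=\infty$, the left side is at least $\frac78\varepsilon^2$, as one sees at $x=0$. If $p<\infty$, it equals $\frac78\varepsilon\|u_0\phi\cos\lambda_kx\|_{L^p}+o(1)$, which has a positive limit. Thus $\gamma(t)$ does not tend to $0$.

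Let $X=F^1_{\infty,q}$ with $q\ge2$, and take the peakon $u=\varepsilon e^{-|x-\varepsilon t|}$. For $f=u_0-u(t)$ and $h=\varepsilon t$,
$$f(h)+f(-h)-2f(0)=-2\varepsilon h+O(h^2).$$
The space $X$ embeds in the Zygmund class $B^1_{\infty,\infty}$, so $\|f\|_X\gtrsim\varepsilon$ for small $t>0$.

\textbf{Step 3. Part (b).}

The sets $E_n=\{u_0\in E:\|Q(u_0)\|_X\le n\}$ are closed in the Banach space $E$, by the Fatou property. If one of them contained a ball centred at $v$, the identity
$$2Q(f)=Q(v+f)+Q(v-f)-2Q(v)$$
would contradict Proposition \ref{unbounded}. So $\bigcup_nE_n$ is meagre, and Theorem \ref{thcrit} gives the first claim. Proposition \ref{unbounded} also provides real $u^n_0\in\mathcal{S}$ with $\|u^n_0\|_E=1/n$ and $\|Q(u^n_0)\|_X\ge n$. The second claim follows from \eqref{lower}.

\textbf{Step 4. Part (c).}

The data $u^n_0=\lambda_n^{-1}\phi\sin\lambda_nx$ are bounded in $H^1\cap W^{1,\infty}$ and satisfy $\|u^n_0\|_X\lesssim2^{n(s-1)}$. By Theorem \ref{thabs}, their solutions lie in $\mathcal{C}([0,T];H^\infty)$ for a common $T$. Apply Lemma \ref{defect} with $\mu=\frac12\phi^2\,\ud x$.
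\end{proof}

\subsection{The classification without a Lipschitz bound}

We shall use a family of smooth solutions whose energy is initially concentrated near one point. Let $g_0\in\mathcal{C}^\infty_0(-2,2)$ be equal to $2$ on $[-1,1]$ and monotone on each half-line. Let $g_1\in\mathcal{C}_0^\infty(-1,1)$ be nonzero, with $0\le g_1\le1$. For $\kappa>0$ and integers $k,n\ge1$ put
\begin{equation}\label{data}
g(x)=g_0(x)+g_1(x)\sin\lambda_kx,\qquad u_0(x)=\kappa2^{-n/2}\chi(x)\int_{-\infty}^{2^nx}g(z)\,\ud z.
\end{equation}
Then $0\le g\le3$, $g\ge1$ on $[-1,1]$, and
\begin{equation}\label{slope}
u_0'(x)=\kappa2^{n/2}g(2^nx)+\kappa2^{-n/2}\|g\|_{L^1}\,\chi'(x)1_{x>0}.
\end{equation}

\begin{lemm}\label{expand}
There is $\kappa_0>0$ such that, for $\kappa\le\kappa_0$ and all $k,n$, the solution with datum \eqref{data} belongs to $\mathcal{C}([0,1];H^\infty)$. If $0<t\le1$ and $n\ge n_0(\kappa,k,t)$, then
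$$\|\Delta_ju(t)\|_{L^p}\le C\min\big\{\kappa,\ t^{-1}2^{-j(1+1/p)}\big\},$$
where $C$ does not depend on $\kappa,k,n,t,j$.
\end{lemm}
\begin{proof}
Uniformly in $k$ and $n$ we have $\|u_0\|_{H^1}+\|u_0\|_{L^1}+\sup(-u_0')\le C_0\kappa$. Let $\kappa_0=1/(2C_0)$. By Theorem \ref{thabs}, the solution exists and stays in $H^\infty$ as long as it is bounded in $W^{1,\infty}$. Conservation of the $H^1$ norm gives $|u^2-P|\le\frac18$.

We linearize the Riccati equation for $u_x$ in the standard way. The function $\theta=\sqrt{y_\xi}$ satisfies $\theta_t=\frac12(u_x\circ y)\theta$, and hence
$$\theta_{tt}=\tfrac12\big((u^2-P)\circ y\big)\theta,\qquad\theta(0)=1,\qquad\theta_t(0)=\tfrac12u_0'.$$
So $\theta=\theta_1+\frac12u_0'\theta_2$, where $\theta_1,\theta_2$ solve this linear equation with data $(1,0)$ and $(0,1)$. For $t\le1$ they have bounded time derivatives and satisfy $|\theta_1-1|\le\frac14$ and $|\theta_2-t|\le\frac t4$. As $u_0'\ge-\frac12$,
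\begin{equation}\label{theta}
\theta\ge\tfrac38\big(1+t\max\{u_0',0\}\big).
\end{equation}
Thus $u_x\circ y=2\theta_t/\theta$ stays bounded, and the solution exists on $[0,1]$.

From $|u|_t+\frac12(u|u|)_x=-{\rm sign}(u)Q$ and $\|Q\|_{L^1}\le\|u\|^2_{H^1}$ we get $\|u(t)\|_{L^1}\lesssim\kappa$. Also $\|u(t)\|_{L^\infty}\lesssim\kappa$. Hence $\|\Delta_ju(t)\|_{L^p}\lesssim\kappa$.

The momentum $m=u-u_{xx}$ solves $m_t+um_x+2u_xm=0$, so $(m\circ y)y_\xi^2=m_0$. By \eqref{theta},
$$\|m(t)\|_{L^1}=\int\frac{|m_0|}{\theta^2}\,\ud\xi\lesssim\kappa+\int\frac{|u_0''|}{(1+t\max\{u_0',0\})^2}\,\ud\xi.$$
We split the last integral into three parts. The region $|\xi|\ge2^{1-n}$ contributes $O(\kappa)$. On each of the two intervals where $2^{-n}\le|\xi|\le2^{1-n}$, the function $u_0'$ is nonnegative and monotone, so each contributes at most $1/t$. For $|\xi|\le2^{-n}$ we have $u_0'\ge\kappa2^{n/2}$, and the contribution is at most $C2^{k-n/2}\kappa^{-1}t^{-2}$. Therefore $\|m(t)\|_{L^1}\lesssim1/t$ for large $n$. Since $u=Gm$ and the kernel of $\Delta_jG$ has $L^p$ norm $O(2^{-j(1+1/p)})$, the lemma follows.
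\end{proof}

\begin{proof}[\rm\textbf{The proof of Theorem \ref{thall}:}]
Under \eqref{alg} we have $s>1$ and $X\hookrightarrow W^{1,\infty}$. Then Theorem \ref{thabs} excludes norm inflation, and by Theorem \ref{thlip} well-posedness holds exactly when $X$ is regular. From now on we assume that \eqref{alg} fails. Norm inflation contradicts the continuity of the solution map at $0$. So it remains to prove norm inflation for $X\ne H^1$, and ill-posedness in $H^1$.

\textbf{Step 1. The critical line $s=1+\frac1p$.}

The space $B^1_{\infty,1}$ is covered by Theorem \ref{thlip}(b). In all other cases, Proposition \ref{basic} gives $B^2_{1,r}\hookrightarrow X\hookrightarrow B^1_{\infty,\infty}$ for some $r>1$. We use the main theorem of \cite{glmy} with $p=1$. It states that for $1<r\le\infty$ and $\varepsilon>0$ there is $u_0\in H^\infty$ with $\|u_0\|_{B^2_{1,r}}\le\varepsilon$, whose solution $u\in\mathcal{C}([0,T);H^\infty)$ has lifespan $T<\varepsilon$ and satisfies $\limsup_{t\to T}\|u(t)\|_{B^1_{\infty,\infty}}=\infty$. Norm inflation in $X$ follows.

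\textbf{Step 2. The range $s<\max\{1,\frac12+\frac1p\}$.}

It suffices to find solutions as in Lemma \ref{defect} with $\|u^n_0\|_X\to0$. Indeed, then $\|u^n(t)\|_X\ge c>0$ for some $t>0$ and all large $n$, and the solutions $\Lambda u^n(\Lambda\,\cdot)$, with first $\Lambda$ and then $n$ large, exhibit norm inflation.

For $s<1$ we take the sequence from the proof of Theorem \ref{thlip}(c). For $s<\frac12+\frac1p$ we take \eqref{data} with $\kappa=\kappa_0$, $k=1$ and $n\to\infty$. Then $u_0\to0$ in $L^1\cap L^\infty$, and $(u_0')^2$ tends to a positive multiple of the Dirac mass. The $L^p$ norm of $\Delta_j\big(2^{n/2}g(2^n\cdot)\big)$ is $O(2^{-n/2}2^{j(1-1/p)})$ for $j\le n$, and equals $2^{n/2-n/p}\|\Delta_{j-n}g\|_{L^p}$ for $j>n$. By \eqref{slope},
$$\|u_0\|_X\lesssim\|u_0\|_{L^p}+\|u_0'\|_{B^{s-1}_{p,1}}\lesssim n\big(2^{-n/2}+2^{n(s-1/2-1/p)}\big)\longrightarrow0.$$

\textbf{Step 3. The ranges $\frac12+\frac1p<s<1+\frac1p$ and $s=\frac12+\frac1p>1$.}

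Let $0<\varepsilon<1$ and $t=\varepsilon/2$, and let $u$ be the solution with datum \eqref{data}. By Lemma \ref{expand}, for $n\ge n_0(\kappa,k,t)$,
$$\|u(t)\|_X\lesssim\sum_{j\ge0}2^{js}\min\big\{\kappa,\ t^{-1}2^{-j(1+1/p)}\big\}.$$
As $s<1+\frac1p$, the sum tends to $0$ with $\kappa$. We fix $\kappa$ so that $\|u(t)\|_X<\varepsilon$ for all $k$ and all $n\ge n_0$. On the other hand, by \eqref{slope},
$$\|u_0\|_X\gtrsim2^{(n+k)(s-1)}\|\Delta_{n+k}u_0'\|_{L^p}=\kappa\,2^{n(s-1/2-1/p)}\,2^{k(s-1)}\|\Delta_kg\|_{L^p}+o(1)\qquad(n\to\infty).$$
Since $\Delta_kg-g_1\sin\lambda_kx\to0$ in $L^p$ as $k\to\infty$, we have $\|\Delta_kg\|_{L^p}\gtrsim1$ for large $k$. In both ranges we can therefore choose first $k$ and then $n$ so large that $\|u_0\|_X>1/\varepsilon$. The solution $\tau\mapsto-u(t-\tau)$ exhibits norm inflation.

\textbf{Step 4. The point $s=1$, $p=2$.}

This is the only pair $(s,p)$ with $s<1+\frac1p$ not covered by Steps 2 and 3. If $q\ne2$, Theorem \ref{thlip}(b) gives norm inflation. If $q=2$, then $X=H^1$ and the norm is conserved. For ill-posedness we use the classical peakon-antipeakon solution \cite{ch}
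$$u(t,x)=\kappa\coth\sigma\,\big(e^{-|x+b|}-e^{-|x-b|}\big),\qquad\sigma=\kappa(t_0-t),\qquad b=\ln\cosh\sigma.$$
For all $\kappa,t_0>0$ it is a Lipschitz solution on compact subintervals of $[0,t_0)$, with $\|u(t)\|_{H^1}=2\kappa$ and $\|u(t)\|_{L^\infty}=\kappa\tanh\sigma$. It thus has no limit in $H^1$ as $t\to t_0$. Since $\kappa$ and $t_0$ are arbitrarily small, no neighbourhood of $0$ in $H^1$ is mapped into any $\mathcal{C}([0,T];H^1)$.
\end{proof}

\end{document}
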